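\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=2.1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\C{\mathbb C}
\renewcommand\P{\mathbb P}
\newcommand\F{\mathcal F}
\newcommand\A{\mathcal A}
\newcommand\He{\mathrm{He}}
\newcommand\Ic{\mathrm{Ic}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}

\title{On unexpected quintics and sextics in $\P^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite set $Z\subset\P^2$ admits an unexpected curve of degree $d$ if a general point of multiplicity $d-1$ imposes fewer conditions than expected on the curves of degree $d$ through $Z$. Farnik, Galuppi, Sodomaco and Trok proved that for $d=4$ there is exactly one such complex configuration.

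We give the complete classification for $d=5$ and $d=6$. Exactly five configurations admit an unexpected quintic, which answers a question of Dimca. The configurations with an irreducible unexpected sextic are the subsets with at least thirteen points of two reflection configurations, a one-parameter family, and seven sporadic sets.

To prove this we determine the plane foliations of degree four with at least eleven invariant lines and those of degree five with at least thirteen. No computer calculation is used.
\end{abstract}

\maketitle

\section{Introduction}

Interpolation problems ask how many conditions a collection of fat points imposes on plane curves of a given degree. Cook II, Harbourne, Migliore and Nagel \cite{CHMN} showed that even one general fat point can impose too few, if the curves are also required to contain a special set of simple points. We work over $\C$ throughout.

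\begin{definition}
A finite set $Z\subset\P^2$ \emph{admits an unexpected curve of degree $d$} if, for a general point $P$,
\[
\dim I(Z+(d-1)P)_d>\max\Big\{\dim I(Z)_d-\binom d2,\,0\Big\}.
\]
\end{definition}

The best known examples are dual to reflection arrangements.

\begin{example}\label{ex:reflection}
Let $\omega$ be a primitive cube root of unity. We write $G_n$ for the $3n+3$ points dual to the lines
\[
xyz(x^n-y^n)(y^n-z^n)(z^n-x^n)=0,
\]
$\He$ for the $12$ points dual to the Hesse arrangement $xyz\prod_{i,j=0}^2(x+\omega^iy+\omega^jz)=0$, and $\Ic$ for the $15$ points dual to the mirrors of the icosahedral group.
\end{example}

The set $G_2$ admits an unexpected quartic \cite{DIV}. Farnik, Galuppi, Sodomaco and Trok \cite{FGST} proved that it is the only such set up to projective equivalence, and that there are no unexpected cubics. In general $|Z|\le 3d-3$, by Trok \cite{Tr}.

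Dimca \cite[Theorem 4.4]{Di} showed that an irreducible unexpected quintic requires $11$ or $12$ points and gave five examples. He asked whether there are others \cite[Remark 4.5]{Di}. A database search reported there settles the free dual arrangements, and leaves $326$ combinatorial types of non-free arrangements of $11$ lines. Our first result answers the question.

\begin{thm}\label{thm:quintics}
A finite set $Z\subset\P^2$ admits an unexpected quintic if and only if it is projectively equivalent to $G_3$, to $\He$, or to one of these two sets with a point removed. There are exactly five such configurations.
\end{thm}

In degree six the reflection configurations no longer account for everything.

\begin{example}[Sets of thirteen points]\label{ex:thirteen}
Let $\varphi^2=\varphi+1$. Each of the following sets of seven points of $\C^2$ determines exactly six directions:
\begin{align*}
X_1&=\{(0,0),\ \pm(1,0),\ \pm(0,1),\ \pm(1,1)\},\\
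X_2&=\{(0,0),\ (0,\pm1),\ (\pm1,1),\ (\pm1,-1)\},\\
X_3&=\{(0,0),\ (\pm1,1),\ (\pm\tfrac12,\tfrac12),\ (0,\tfrac23),\ (0,1)\},\\
X_4&=\{(0,0),\ (\pm1,1),\ (\pm\varphi,\varphi),\ (0,2/\varphi),\ (0,2)\}.
\end{align*}
For $i\le4$, let $S_i$ consist of $X_i$ and the six corresponding points at infinity. Let $S_5$ be the set of the thirteen points with all coordinates in $\{0,\pm1\}$.

The remaining sets are dual to arrangements which consist of the line at infinity, the lines $x=u$ and $y=u$ for $u\in U$, and a few further lines:
\[
\begin{array}{c|l|l}
 & U & \text{further lines}\\ \hline
S_6 & \{0,1,2,3\} & y=x,\quad y=x\pm1,\quad x+y=3\\
S_7 & \{0,1,-2,4\} & y=x,\quad y=-2x,\quad y=-x/2,\quad x+y=2\\
Y_a & \{0,\pm1,\pm a\},\ a\ne0,\pm1 & y=\pm x
\end{array}
\]
\end{example}

\begin{thm}\label{thm:sextics}
A finite set $Z\subset\P^2$ admits an unexpected sextic if and only if it is projectively equivalent to one of the following:
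\begin{enumerate}
\item $G_3$ or $\He$, possibly with one arbitrary point added;
\item a subset of $G_4$ or of $\Ic$ with at least $13$ points;
\item a set $Y_a$;
\item one of the seven sets $S_1,\dots,S_7$.
\end{enumerate}
The sextic is reducible in case \textup{(1)} and irreducible in the other cases.
\end{thm}

So six is the first degree in which sets with an irreducible unexpected curve have moduli. Both theorems follow from a statement on foliations. We write $Z(\F)$ for the set of points dual to the invariant lines of a foliation $\F$ of $\P^2$.

\begin{thm}\label{thm:foliations}
Up to projective equivalence the following holds.
\begin{enumerate}
\item If $\F$ has degree four and at least $11$ invariant lines, then $Z(\F)$ is $G_3$ or $\He$.
\item If $\F$ has degree five and at least $13$ invariant lines, then $Z(\F)$ is $G_4$, $\Ic$, a set $Y_a$ with $a^2\neq-1$, or one of $S_1,\dots,S_7$.
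\end{enumerate}
\end{thm}

The extreme cases of Theorem \ref{thm:foliations}, with $12$ and $15$ lines, are due to Bedrouni and Mar\'in \cite{BM4,BM5}; our proof does not use their results. Many of the examples are also known. The sets $S_1$, $S_5$, $S_6$ are dual to the simplicial arrangements of thirteen lines in \cite{Gr}. Real point sets with few directions were catalogued by Jamison and Hill \cite{JH}. The sets $S_1,\dots,S_4$ and $Y_a$ are dual to supersolvable arrangements, whose unexpected curves were studied in \cite{DMO}; those with two modular points are classified in \cite{AD}. Our contribution is that the lists are complete.

Anghel and Stan \cite{AS} have shown, with computer assistance, that the generic splitting type of at most twenty lines depends only on the intersection lattice. In our range the existence of an unexpected curve is therefore a combinatorial property, but this does not say which configurations have it. Polar curves and the residual inflection curve, our two main tools, are also used in \cite{AS}. Foliations are applied to Terao's conjecture in \cite{MSS} as well.

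The paper is organized as follows. Section \ref{sec:foliations} translates the problem into the language of foliations. Section \ref{sec:conditions} derives necessary conditions on the invariant lines, the main one being a lower bound for the points of multiplicity at least four. Quintics are treated in Section \ref{sec:quintics} and sextics in Section \ref{sec:sextics}.

\section{Unexpected curves and foliations}\label{sec:foliations}

A derivation $\theta$ of $\C[x,y,z]$ whose coefficients are forms of degree $r$ induces a section of $T_{\P^2}(r-1)$. This section is zero exactly when $\theta$ is a multiple of the Euler derivation. A line $\ell=0$ is \emph{invariant} if $\ell$ divides $\theta(\ell)$.

A section with finitely many zeros, up to a scalar, is a \emph{foliation of degree $r$}, and the zeros are its \emph{singular points}. Every non-zero section is the product of a form and a foliation. A foliation of degree zero is a pencil of lines. In an affine chart we write a foliation as $\theta=P\partial_x+Q\partial_y$, with $P,Q$ coprime. If the line at infinity is invariant, then $\deg P,\deg Q\le r$.

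We use the following standard facts for $r\ge1$, see \cite{Br,Pe}.
\begin{enumerate}
\item[(F1)] On an invariant line, $\theta$ restricts to a non-zero field with $r+1$ zeros. A non-invariant line has $r$ tangencies with $\theta$. Both are counted with multiplicity.
\item[(F2)] Two distinct foliations of degrees $r$ and $r'$ have at most $r+r'+1$ common invariant lines, because these lie in the tangency curve.
\item[(F3)] The \emph{inflection polynomial} $I=\det\big(\theta^i(x),\theta^i(y),\theta^i(z)\big)_{i=0,1,2}$ is a non-zero form of degree $3r$, with affine equation $P\theta(Q)-Q\theta(P)$. Its invariant components are exactly the invariant lines. In particular there are at most $3r$ invariant lines.
\end{enumerate}

We recall the criterion of \cite{CHMN} in the form given by Dimca.

\begin{thm}[{\cite[Theorems 1.1 and 1.2]{Di}}]\label{thm:criterion}
Let $\rho(Z)$ be the least degree of a derivation, not a multiple of the Euler derivation, which leaves invariant all the lines dual to $Z$. Then $Z$ admits an unexpected curve of degree $d$ if and only if no $\rho(Z)+2$ points of $Z$ are collinear and $\rho(Z)<d\le|Z|-\rho(Z)-2$. The curve is irreducible if and only if $d=\rho(Z)+1$ and $\rho(Z\setminus\{p\})=\rho(Z)$ for every $p\in Z$.
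\end{thm}

\begin{proposition}\label{pro:reduction}
A set $Z$ admits an unexpected curve of degree $d$ if and only if there is a foliation $\F$ of some degree $r\geq1$ such that
\[
|Z\cap Z(\F)|\ge d+r+2\qquad\text{and}\qquad|Z\setminus Z(\F)|\le d-r-1.
\]
The curve is irreducible if and only if $d=r+1$.
\end{proposition}
\begin{proof}
Suppose that $Z$ admits an unexpected curve of degree $d$. Write a derivation of degree $\rho=\rho(Z)$ as $g\theta$, where $\theta$ is a foliation $\F$ of degree $r$. Let $k$ be the number of lines dual to $Z$ which are not invariant under $\theta$. They all divide $g$, so $\rho=r+k$ by minimality. The inequalities of Theorem \ref{thm:criterion} now become those of the statement. If $r=0$, then $|Z|-k\ge\rho+3$ points of $Z$ are collinear, which is excluded.

Conversely, let $\F$ be given by $\theta$, and put $k=|Z\setminus Z(\F)|$. Clearly $\rho\le r+k$. Let $\theta'$ be a derivation of degree less than $r+k$ which leaves the lines dual to $Z$ invariant. The determinant of $\theta$, $\theta'$ and the Euler derivation has degree at most $2r+k$. It vanishes on at least $2r+k+3$ lines, so it is zero. Hence the section induced by $\theta'$ is $g\theta$, where $g$ is divisible by $k$ linear forms and has degree less than $k$. So $g=0$, and $\rho=r+k$. At most $r+1$ invariant lines are concurrent, by (F1), so Theorem \ref{thm:criterion} applies.

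If $d=r+1$, then $k=0$, and the same determinant shows that $\rho$ does not drop when a point is removed. If $d>r+1$, then either $d>\rho+1$, or $k>0$ and removing a point outside $Z(\F)$ lowers $\rho$.
\end{proof}

The arrangements of Example \ref{ex:reflection} are free, with exponents $(1,n+1,2n+1)$, $(1,4,7)$ and $(1,5,9)$, see \cite{OT}. Each of them, with $n\ge2$, thus consists of $3r$ lines invariant under a derivation of degree $r$. By (F3) this derivation is a foliation and has no other invariant line. We call these the \emph{Fermat}, \emph{Hesse} and \emph{icosahedral} foliations.

\section{Geometric conditions on the invariant lines}\label{sec:conditions}

From now on $\F$ is a foliation of degree $r\in\{4,5\}$, and $\A$ is the set of \emph{all} its invariant lines. We assume that $N=|\A|\ge2r+3$, and we put $\delta=3r-N$. Thus $\delta\le1$ if $r=4$, and $\delta\le2$ if $r=5$.

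The \emph{multiplicity} $m_p$ of a point $p$ is the number of lines of $\A$ through it. The point is \emph{multiple} if $m_p\ge2$, and it is then singular. We write $t_m$ for the number of points of multiplicity $m\ge2$, and $n_L$ for the number of multiple points on $L\in\A$. Two points are \emph{joined} if the line through them belongs to $\A$.

In affine coordinates centred at a point $p$, the polynomial $T=xQ-yP$ is divisible by the equations of the invariant lines through $p$. Therefore $\ord T\ge m_p$.

\begin{lemma}\label{lem:polar}
Let $q$ be a multiple point.
\begin{enumerate}
\item We have $m_q\le r+1$, and $n_L\le r+1$ for every $L\in\A$.
\item There is a curve $\Gamma_q$ of degree $r+1-m_q$ which contains every singular point not joined to $q$. It contains no non-invariant line through $q$, and no invariant line missing $q$.
\item If a multiple point $p$ is not joined to $q$, then the line $pq$ meets $\Gamma_q$ at $p$ with multiplicity at least $m_p-1$. In particular, $p$ and $q$ are joined whenever $m_p+m_q\ge r+3$.
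\end{enumerate}
\end{lemma}
\begin{proof}
The bound on $n_L$ is (F1). The \emph{polar} of $q$ is the curve $\det(q,v,\theta(v))=0$, of degree $r+1$. It contains all singular points. It contains a line through $q$ exactly when that line is invariant, and on an invariant line missing $q$ it cuts out the singular points. Let $\Gamma_q$ be the polar minus the $m_q$ invariant lines through $q$. This gives (1) and (2).

For (3), take $p$ as the origin and $q$ as the vertical direction. The polar is $P=0$, and $yP(0,y)=-T(0,y)$ vanishes to order at least $m_p$.
\end{proof}

If $P,Q$ are binary forms of degree $k$ and $\theta=P\partial_x+Q\partial_y$, Euler's formula gives
\begin{equation}\label{eq:jac}
k\,\big(P\theta(Q)-Q\theta(P)\big)=(xQ-yP)\Jac(P,Q).
\end{equation}

\begin{lemma}\label{lem:simple}
The inflection polynomial is the product of the lines of $\A$ and a form $R$ of degree $\delta$ without invariant components.
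\end{lemma}
\begin{proof}
By (F3) it suffices to show that an invariant line $L=\{z=0\}$ is a simple factor of $I$. Represent $\F$ by a homogeneous derivation $\theta=A\partial_x+B\partial_y$, so that $I=z(A\theta(B)-B\theta(A))$. Suppose that $z^2$ divides $I$. Since $xB-yA\neq0$ on $L$, identity \eqref{eq:jac} shows that $A|_L$ and $B|_L$ are proportional. We may assume that $B|_L=0$ and $A|_L\neq0$.

We now use Ziegler's restriction argument \cite{Zi}. Let $p=[c:1:0]$ be a multiple point. The other lines of $\A$ through $p$ have equations $x-cy-c'z$, and each of these divides $\theta(x-cy-c'z)=A-cB$. So $A|_L$ vanishes at $p$ to order at least $m_p-1$. Hence at most $r$ lines of $\A$ miss $[1:0:0]$. This gives $N\le2r+1$, a contradiction.
\end{proof}

Let $E$ be the rank two bundle of vector fields tangent to the lines of $\A$. Its Chern classes are given by $c_1(E(-1))=1-N$ and $c_2(E(-1))=\sum(m_p-1)-(N-1)$. Here and in \eqref{eq:first} and \eqref{eq:second} the sums run over the multiple points. The foliation is a section of $E(r-1)$ with finitely many zeros. Their total length is
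\[
c=\sum(m_p-1)-(N-1)-r(N-1-r)\ge0.
\]
Put $w=3c+\sum_{L\in\A}(r+1-n_L)$. From $\sum\binom{m_p}2=\binom N2$ and $\sum m_p=\sum_L n_L$ we obtain
\begin{align}
\sum\binom{m_p-1}2&=\binom{N-1}2-r(N-1-r)-c,\label{eq:first}\\
\sum\binom{m_p-2}2&=\frac32(r-2)(N-2r-1)+\frac{\delta(\delta+r-1)}2-w.\label{eq:second}
\end{align}

A key step in \cite{FGST} is to find four collinear points in $Z$. The next result is a quantitative substitute for that step.

\begin{proposition}\label{pro:inequality}
We have $2w\le\delta(\delta+r-1)$. Consequently
\[
t_4+3t_5+6t_6\ \ge\ \frac32(r-2)(N-2r-1).
\]
\end{proposition}
\begin{proof}
Let $c_p$ be the contribution of a point $p$ to $c$, and let $z_p(L)$ be the order of $\theta|_L$ at $p$. By (F1) we have $w=\sum_pw_p$, where
\[
w_p=3c_p+\sum_{L\ni p}z_p(L)-\begin{cases}m_p&\text{if }m_p\ge2,\\0&\text{otherwise.}\end{cases}
\]

\emph{Step 1. We have $2w_p\le i_p(R,\theta(R))$, where $i_p$ is the intersection multiplicity.}

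Consider first a singular point of a germ of vector field which lies on $m\le1$ given invariant lines. Let $R$ be the quotient of $I$ by these lines, and let $\theta_1$ be the linear part of the field. By \eqref{eq:jac}, $I$ has order at least two and its quadratic part is $I_2=\det(\theta_1)\,T_2$. Moreover $\theta_1(T_2)=\operatorname{tr}(\theta_1)\,T_2$. Hence $\ord R\ge2-m$, and $\ord(\theta(R)-\lambda R)\ge3-m$ for a suitable constant $\lambda$. The intersection multiplicity at such a point is therefore at least $6$ if $m=0$, and at least $2$ if $m=1$.

We reduce to this situation by a local perturbation. Write $\theta=u\eta_1+v\eta_2$ in a local basis of $E$ at $p$. We take $(\partial_x,\partial_y)$ if $m_p=0$, and $(\partial_x,y\partial_y)$ if $m_p=1$. If $m_p\ge2$ we take
\[
\eta_1=x\partial_x+y\partial_y,\qquad\eta_2=f_y\partial_x-f_x\partial_y,
\]
where $f$ is the product of the lines through $p$. Add small general constants to $u$ and $v$. The lines through $p$ stay invariant, so $R$ deforms with the field.

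By Sard's theorem, the new $u$ and $v$ have $c_p$ simple common zeros near $p$, none on the lines. On each line $L$ through $p$ the new field has $z_p(L)$ simple zeros near $p$, and $p$ is one of them if $m_p\ge2$. So $w_p$ is three times the number of nearby singular points on no line, plus the number on exactly one line. The claim follows from the conservation of intersection numbers.

\emph{Step 2. The case where $R$ is reduced.} By Lemma \ref{lem:simple}, $R$ and $\theta(R)$ have no common component. Their degrees are $\delta$ and $\delta+r-1$, so we conclude by B\'ezout's Theorem.

\emph{Step 3. The case where $R$ is not reduced.} Then $r=5$ and $R=M^2$, where $M$ is a non-invariant line. We must show that $w\le6$. By Step 1, $w_p=0$ outside $M$. Let $e_p$ be the order of tangency of $\F$ with $M$ at $p$, so that $\sum e_p=5$. It is enough to prove that $w_p>0$ implies $e_p\ge3$ and $w_p\le6$.

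Let $p\in M$ be a singular point. Put $m=m_p$, $\nu=\ord\theta$ and $\tau=\ord T$, and let $f$ be the product of the invariant lines through $p$. The initial form of $I$ is $fM^2$ up to a scalar, and $M$ does not divide $f$. Also $e_p=\ord(T|_M)-1$. The identity
\begin{equation}\label{eq:xI}
xI=P\theta(T)-T\theta(P)
\end{equation}
gives $m+2\ge\tau+2\nu-2$.

Suppose that $\nu\ge2$. Since $\tau\ge m$, we get $\nu=2$ and $\tau=m\ge3$. If $m=3$, then \eqref{eq:jac} shows that $\Jac(P_2,Q_2)$ is a non-zero multiple of $M^2$. Then $M$ is a common factor of $P_2$ and $Q_2$, so it divides $T_3$, a multiple of $f$. This is impossible. If $m\ge4$, the quadratic part of $\theta$ is $h\eta_1$ with $h$ linear. By \eqref{eq:xI} the initial form of $I$ is $(m-2)h^2T_m$, so $h$ is proportional to $M$. Thus $z_p(L)=2$ for all $L$ through $p$. From $T=-mvf$ and $\tau=m$ we get $c_p=0$. Hence $w_p=m\le6$ and $e_p\ge m-1\ge3$.

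Suppose that the linear part of $\theta$ is invertible. Then $w_p=0$ if $m\ge2$, and $w_p\le3$ otherwise. If $m=1$, then $I_2=0$, so the linear part is a scalar. By \eqref{eq:xI}, $T_3$ is then proportional to $fM^2$, and $e_p\ge3$. If $m=0$, the linear part is a Jordan block with eigendirection $M$. We may assume that $M=\{y=0\}$, $P=x+y+\cdots$ and $Q=y+ax^2+\cdots$. Then $I(x,0)=2ax^3+\cdots$. This forces $a=0$, so $e_p\ge3$.

Suppose finally that the linear part has rank one. Then $I_2=0$ and $\tau=2$, so $m\in\{1,2\}$.
\begin{itemize}
\item If it is nilpotent, say $y\partial_x$, then $f=y$ and $I_3=y^2\partial_xQ_2$. This is not of the form $fM^2$.
\item If it is $y\partial_y$ and $m=1$, write $P_2=\alpha x^2+\beta xy+\gamma y^2$. Then $I_3=y(\alpha x^2-\gamma y^2)$. This forces $\gamma=0$, $\alpha\ne0$, $f=y$ and $M=\{x=0\}$. Hence $e_p\ge3$ and $w_p=2$.
\item If it is $y\partial_y$ and $m=2$, we divide $\theta$ by a unit to get $xu\,\partial_x+y\partial_y$ with $u(p)=0$. Then $I=xy(u-u^2-\theta(u))$. The last factor has order two, so $u_x(p)=0$, and then it has no term in $xy$. Its quadratic part can be a square only if $M$ is one of the axes, which are invariant. \qedhere
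\end{itemize}
\end{proof}

Suppose that $m_q+m_{q'}\ge r+3$. We take the invariant line $qq'$ as the line at infinity. The other lines of $\A$ through $q$ and $q'$ are then the lines $x=u$ for $u\in U$ and $y=v$ for $v\in V$, where $|U|=m_q-1$ and $|V|=m_{q'}-1$. We call $U\times V$ the \emph{grid} of $q$ and $q'$. The remaining lines of $\A$ are the \emph{extra lines}, and we identify them with the affine bijections of $\C$ of which they are the graphs. Recall that the affine maps preserving a finite set of at least two points form a cyclic group of rotations about one centre.

\begin{lemma}\label{lem:twomodular}
If there are two points of multiplicity $r+1$, then $Z(\F)$ is $G_3$ for $r=4$. For $r=5$ it is $G_4$ or a set $Y_a$ with $a^2\neq-1$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:polar}(2), all affine singular points are grid points. So every extra line maps $U$ onto $V$. There are at least two extra lines, and we may assume that one is $y=x$. Then $U=V$ and $\theta=f(x)\partial_x+f(y)\partial_y$, with $f(x)=\prod_{u\in U}(x-u)$.

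Another extra line is a non-trivial rotation of $U$. It meets $y=x$ at a grid point, so its centre lies in $U$, and we take it to be $0$. The extra lines are now exactly the lines $y=\zeta x$ with $\zeta U=U$. Their number is at least $2$ and divides $r-1$, which gives the statement.
\end{proof}

Let $\Sigma$ be the set of points of multiplicity at least four, and put $k=|\Sigma|$. By Lemma \ref{lem:polar}(3), any two points of $\Sigma$ are joined. Suppose that no four of them are collinear, and let $l$ be the number of collinear triples in $\Sigma$. Each $p\in\Sigma$ lies in at least $k-1-m_p$ of these triples, and $k\le2m_p+1$. Counting the lines of $\A$ which meet $\Sigma$ gives
\begin{equation}\label{eq:count}
\sum_{p\in\Sigma}m_p-\binom k2+l\le N.
\end{equation}

\begin{lemma}\label{lem:hesse}
Assume that no four points of $\Sigma$ are collinear. In each of the following cases $\F$ is the Hesse foliation.
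\begin{enumerate}
\item There are disjoint collinear triples $\Delta,\Delta'\subset\Sigma$ and two perspectivities from $\Delta$ to $\Delta'$ which differ by a cyclic permutation.
\item There are eight points of $\Sigma$ forming eight collinear triples, or nine forming twelve.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Perspectivities fix the common point of the two lines. So each triple is an orbit of a projectivity of order three which fixes that point. In suitable coordinates $\Delta=\{x=y^3+z^3=0\}$ and $\Delta'=\{y=x^3+z^3=0\}$. The eleven lines joining these six points belong to the Hesse arrangement. Since $11>r+5$, we conclude by (F2).

(2) Deleting a point reduces the second case to the first. Each of the eight points lies in three triples. Choose two points $a,b$ which are not in a common triple. The two triples containing neither of them partition the other six points. The perspectivities with centres $a$ and $b$ agree at no point, so (1) applies.
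\end{proof}

Suppose now that $m_q=r+1$. In the dual plane we send the line dual to $q$ to infinity, and we let $X\subset\C^2$ be the set of the other $N-r-1$ points of $Z(\F)$. Every multiple point is joined to $q$. Hence $X$ determines at most $r+1$ directions, and a line with exactly $j\ge2$ points of $X$ is dual to a point of multiplicity $j+1$. A line with exactly three points of $X$ is called \emph{$3$-rich}. We measure directions by $dx/dy$.

\begin{lemma}\label{lem:directions}
Let $X\subset\C^2$ be a finite set with no four collinear points, which determines at most six directions.
\begin{enumerate}
\item If $X$ has two parallel $3$-rich lines, it determines exactly six directions. If moreover $|X|\ge7$, then $X$ is affinely equivalent to $X_2$.
\item If $X$ contains the six vertices of a complete quadrilateral, it determines exactly six directions. If moreover $|X|\ge7$, then $X$ is affinely equivalent to $X_3$ or $X_4$.
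\end{enumerate}
\end{lemma}
\begin{proof}
(1) Two triples of complex numbers have at least five differences. Equality holds only for arithmetic progressions with the same step. So we may take the triples to be $\{0,1,2\}\times\{0\}$ and $\{0,1,2\}\times\{1\}$, and the directions are $0,\pm1,\pm2,\infty$. A further point $(x,y)$ sees the two triples in progressions of directions with steps $1/y$ and $1/(y-1)$. Both steps lie in $\{\pm1,\pm2\}$, so $y=1/2$, and then $x=1$.

(2) The four sides have distinct directions, and no diagonal is parallel to a side. The three diagonals are not concurrent. So exactly two of them are parallel, and there are six directions. We may take the vertices to be
\[
O=(0,0),\qquad A^\pm=(\pm1,1),\qquad B^\pm=(\pm s,s),\qquad O'=\Big(0,\frac{2s}{1+s}\Big),
\]
with $s\neq0,\pm1$. The directions are $0,\infty,\pm1,\pm\kappa$, where $\kappa=(1+s)/(1-s)$. Exchanging the roles of $O$ and $O'$ replaces $s$ by $-s$. Exchanging those of $A^\pm$ and $B^\pm$ replaces $s$ by $1/s$. Let $W$ be a further point of $X$. It lies on no side.

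If $W$ lies on no diagonal, it sees the vertices in all six directions. By symmetry we may assume that $WO$ is horizontal and $WA^+$ is vertical, so $W=(1,0)$. The directions of $WO'$, $WA^-$, $WB^+$, $WB^-$ should then be $\pm1,\pm\kappa$. But their sum is $-5(1+s)/(2s)\ne0$.

Next let $W=(x,1)$ with $x\neq0,\pm1$. The directions of $WO$ and $WO'$ are $x$ and $\kappa x$. This forces $x=\pm\kappa$ and $\kappa^2=-1$, so $s=\kappa$. After a reflection, $x=\kappa$. Then $WB^-$ has direction $\kappa-1$, which is not allowed. The diagonal $B^+B^-$ is treated in the same way.

Therefore $W=(0,y)$. The lines $WA^+$ and $WB^+$ have allowed directions exactly when
\[
y\in\Big\{1,\ 2,\ \frac2{1+s}\Big\}\cap\Big\{s,\ 2s,\ \frac{2s^2}{1+s}\Big\}.
\]
This happens only for $s=\pm2^{\pm1}$ and $s=\pm\varphi^{\pm1}$, and in each case for one value of $y$. Up to the symmetries above, $(s,y)$ is $(1/2,1)$ or $(\varphi,2)$.
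\end{proof}

\section{Unexpected quintics}\label{sec:quintics}

In this section $r=4$ and $N\in\{11,12\}$. Proposition \ref{pro:inequality} reads $t_4+3t_5\ge3(N-9)$.

\begin{proof}[Proof of Theorem \ref{thm:foliations}(1)]
If $t_5\ge2$, we apply Lemma \ref{lem:twomodular}.

Suppose that $t_5=1$. The set $X$ has at least six points, at most five directions and no four collinear points. Since $t_4\ge3$, it has a $3$-rich line. By Lemma \ref{lem:polar}(3), the line through two points of $X$ outside a $3$-rich line $\ell$ is parallel to $\ell$ or meets $\ell$ in a point of $X$.

Take three points of $X$ outside $\ell$. By Lemma \ref{lem:directions}(1) they are not collinear, so two of the three lines they span meet $\ell$ in $X$. Thus $X$ contains the vertices of a triangle and one further point on each side. The line through two of these further points contains the third one or is parallel to the third side. So the three points are collinear, or they are the midpoints of the sides. In the first case $X$ contains a complete quadrilateral. In the second the sides and medians have distinct directions. Both cases give six directions, a contradiction.

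Suppose that $t_5=0$. No four points of $\Sigma$ are collinear, since $\sum_{p\in L}(m_p-1)=N-1<12$ for every $L\in\A$. We have $3(N-9)\le k\le9$ and $3l\ge k(k-5)$. If $N=12$, then $k=9$ and $l=12$, and Lemma \ref{lem:hesse}(2) applies.

If $N=11$, then \eqref{eq:count} gives $k(17-k)\le66$. Hence $k=6$ and $l=2$. So $\Sigma$ consists of two disjoint collinear triples, and $\A$ is the set of the eleven lines joining its points. Proposition \ref{pro:inequality} gives $w\le2$, so $c=0$, and \eqref{eq:first} gives $t_3=3$. Each triple point is the centre of a perspectivity between the two triples. The affine symmetry group of a triple then has order three. By Lemma \ref{lem:hesse}(1), $\F$ is the Hesse foliation, which contradicts $N=11$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quintics}]
Take $d=5$ in Proposition \ref{pro:reduction}. We need $r\le4$ and $r+7\le3r$, so $r=4$. Hence $Z$ admits an unexpected quintic exactly when it is a subset with at least $11$ points of $Z(\F)$, for a foliation $\F$ of degree four. By Theorem \ref{thm:foliations}(1), $Z(\F)$ is $G_3$ or $\He$.

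The symmetry group of $\He$ is transitive on its points, and that of $G_3$ has two orbits. The three resulting sets of eleven points have zero, one and two lines with five points, so they are not equivalent. For the same reason $G_3$ and $\He$ are not equivalent.
\end{proof}

\section{Unexpected sextics}\label{sec:sextics}

In this section $r=5$ and $N\ge13$. By (F2), $\F$ is determined by any twelve of its invariant lines. We distinguish four cases according to the two largest multiplicities.

The following remark will be used twice. Let $U\subset\C$ be finite, and let an affine map $h$ send $U\setminus\{\xi\}$ onto $U\setminus\{\eta\}$, with $h(\xi)\notin U$. Then $U$ is the union of a \emph{chain} $\eta,h(\eta),\dots,\xi$ and of some finite orbits of $h$. A translation has no finite orbits. Otherwise the chain is a geometric progression whose \emph{centre} is the fixed point of $h$, and every other finite orbit is longer than the chain.

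\begin{proposition}\label{pro:sixfive}
If $m_q=6$ and $m_{q'}\ge5$ for two distinct points $q,q'$, then $Z(\F)$ is $G_4$ or a set $Y_a$ with $a^2\neq-1$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:twomodular} it suffices to exclude the case $t_6=1$. In that case the grid has $|U|=5$ and $|V|=4$, and there are at least three extra lines. All affine multiple points have their abscissa in $U$. So an extra line $g$ maps $U\setminus\{\xi_g\}$ onto $V$, for some $\xi_g\in U$. The point $(\xi_g,g(\xi_g))$ lies on the line $\Gamma_{q'}$. By Lemma \ref{lem:polar}(2), this line is not horizontal and is not one of the lines $x=u$ with $u\in U$.

For two extra lines $g,g'$ put $h=g'^{-1}g$. If $h$ has a fixed point, it lies in $U$. There are two possibilities.

If $\xi_g=\xi_{g'}$, the two lines meet $\Gamma_{q'}$ at the same point. Then $h$ is a non-trivial rotation of $U$ about $\xi_g$. Its order is $2$ or $4$, so $U$ is symmetric about $\xi_g$.

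If $\xi_g\ne\xi_{g'}$, then $g(\xi_g)\neq g'(\xi_{g'})$, so $h(\xi_g)\notin U$. The chain has ends $\xi_{g'}$ and $\xi_g$, and there is no room for a longer orbit. So the chain is either all of $U$, an arithmetic progression, or a geometric progression of four terms whose centre is the fifth point of $U$. A set cannot be of both kinds, because no four distinct non-zero integers of absolute value at most $4$ are in geometric progression.

Now take three extra lines. If they have the same $\xi$, we may assume that $U$ consists of $0$ and the fourth roots of unity, and that the three lines have the form $y=i^jx$. Then $\F$ shares thirteen lines with the Fermat foliation, which contradicts $t_6=1$.

So the three values of $\xi$ are not all equal. If $U$ is an arithmetic progression, they are ends of it. Two of them then coincide, but $U$ is not symmetric about an end. Hence $U$ is not an arithmetic progression.

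If the three values are distinct, extend each $g$ to a bijection $\hat g\colon U\to V\cup\{*\}$. The three permutations $\hat g'^{-1}\hat g$, taken cyclically, are $4$-cycles and their product is the identity. This is impossible by parity.

If exactly two values coincide, we may assume that $U=\{0,1,\lambda,\lambda^2,\lambda^3\}$ is symmetric about $1$. Then one of $\lambda,\lambda^2,\lambda^3$ equals $2$ and the other two add up to $2$. None of these three systems has a solution.
\end{proof}

\begin{proposition}\label{pro:sixfour}
If $t_6=1$ and $t_5=0$, then $Z(\F)$ is one of $S_1,\dots,S_4$.
\end{proposition}
\begin{proof}
Let $m_q=6$. The set $X$ has at least seven points, at most six directions and no four collinear points. By Lemma \ref{lem:directions} we may assume that it has no parallel $3$-rich lines and contains no complete quadrilateral. We show that it is then equivalent to $X_1$. By Lemma \ref{lem:polar}(3), any two $3$-rich lines meet in a point of $X$.

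Let $\ell$ be a $3$-rich line, dual to a point $q'$ of multiplicity four. We claim that at most two lines spanned by $X$ neither are parallel to $\ell$ nor meet $\ell$ in $X$. Such a line is dual to a triple point $p$ not joined to $q'$, and $pq'$ meets the conic $\Gamma_{q'}$ doubly at $p$. The polar of $q$ consists of six distinct lines, so it is smooth at $p$. Hence $\theta$ has a non-zero linear part at $p$. This linear part has three eigendirections, so it is a scalar, and $\Gamma_{q'}$ is smooth at $p$ too. Therefore $\Gamma_{q'}$ is a smooth conic tangent to $pq'$ at $p$, and the claim follows.

Let $X'\subset X$ have seven points, and let $j$ be the number of its $3$-rich lines. Then $j\ge1$, since otherwise its $21$ pairs would need at least seven directions. For a $3$-rich line $\ell$ of $X'$, let $s(\ell)\le2$ be the number of pairs in $X'\setminus\ell$ which are parallel to $\ell$. There are six pairs in $X'\setminus\ell$, so the claim gives
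\[
j-1+s(\ell)\ge4.
\]
Among any four $3$-rich lines, three are concurrent. These three cover $X'$, and two transversals to them would produce a complete quadrilateral. So either $j=3$, or $j=4$ and we have three concurrent lines with one transversal.

Suppose that $j=4$. Let the concurrent lines be $OP_iQ_i$ for $i=1,2,3$, with transversal $P_1P_2P_3$. Since $s(\ell)\ge1$ for each of the four lines, we may assume that $Q_1Q_2$ is parallel to $P_1P_2$, and that $P_2Q_1$ is parallel to $OP_3$. In suitable coordinates $O=(0,0)$ and
\begin{gather*}
P_1=(1,1),\qquad P_2=(u,1),\qquad P_3=(0,1),\\
Q_1=(u,u),\qquad Q_2=(u^2,u),\qquad Q_3=(0,v).
\end{gather*}
The point $Q_3$ sees $P_1,P_2,Q_1,Q_2$ in the four distinct directions $\alpha,u\alpha,\beta,u\beta$, where $\alpha=1/(1-v)$ and $\beta=u/(u-v)$. These are all the directions of $X$ other than $0$ and $\infty$, so they include $1$ and $u$. As $\alpha,\beta\neq1$, both $u$ and $1/u$ belong to $\{\alpha,\beta\}$. There are three possibilities.
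\begin{itemize}
\item If $u=-1$, then $v=\pm2$ and the four directions are $\pm1,\pm1/3$. But $P_3Q_1$ has direction $1/2$.
\item If $(\alpha,\beta)=(1/u,u)$, then $u=1$, which is absurd.
\item If $(\alpha,\beta)=(u,1/u)$, then $u^2=-1$ and the four directions are $\pm1,\pm i$. But $P_1Q_2$ has direction $1+u$.
\end{itemize}

Hence $j=3$, and $s(\ell)=2$ for all three lines. If they form a triangle, the seventh point lies on the parallel to each side through the opposite vertex. These three parallels are not concurrent. So the three lines meet at a point, which we take as the origin. Span them by vectors with $v_1+v_2+v_3=0$, and write their other points as $D_iv_i$, with $D_i\subset\C^*$. The condition $s(\ell)=2$ says that $D_i=-D_{i'}$ for $i\neq i'$. Thus all the $D_i$ are equal to one set $\{\pm a\}$, and $X'$ is equivalent to $X_1$.

This holds for every $X'\subset X$ with seven points. Replacing $av_1$ by an eighth point would give another such hexagon. It would have the same centre and contain $-av_1$ but not $av_1$, which is impossible. So $X=X'$.
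\end{proof}

\begin{proposition}\label{pro:fivefive}
If $t_6=0$ and $t_5\ge2$, then $Z(\F)$ is $\Ic$, $S_6$ or $S_7$.
\end{proposition}
\begin{proof}
Consider the grid of two points $q,q'$ of multiplicity five. We have $|U|=|V|=4$, and there are at least four extra lines. Since $n_L\le6$, an extra line contains four or three grid points. We call it \emph{full} or \emph{partial} accordingly. A partial line $g$ misses one abscissa $\xi\in U$ and one ordinate $\eta\in V$. By Lemma \ref{lem:polar}(3), every affine point of multiplicity at least three is a grid point. This has two consequences.
\begin{enumerate}
\item[(a)] A partial line meets every other extra line at a grid point or at infinity. Indeed, it already has six multiple points on the grid lines and the line at infinity.
\item[(b)] The points $(\xi,g(\xi))$ lie on the line $\Gamma_{q'}$, which is not horizontal and is not a grid line. Hence distinct partial lines have distinct $\xi$, and by symmetry distinct $\eta$.
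\end{enumerate}

\emph{Case 1. There is a full line.} We may assume that it is $y=x$, so $U=V$. The other full lines are rotations of $U$. By (a), a partial line is a translation or has its fixed point in $U$. By the remark on chains it is of one of three types:
\begin{enumerate}
\item[(T)] a translation, where $U$ is an arithmetic progression with ends $\xi,\eta$;
\item[(G)] a homothety, where $U$ consists of the centre and a geometric progression of three terms with ends $\xi,\eta$;
\item[(R)] the reflection in the middle term of an arithmetic progression of three terms in $U$, where $\xi=\eta$ is the fourth point.
\end{enumerate}

Suppose that $U$ has a rotation of order at least three. Then $U$ is a square, or an equilateral triangle with its centre, and none of the three types occurs. So there are four full lines, and $\F$ shares thirteen lines with the Fermat foliation. This contradicts $t_6=0$. Therefore there are at most two full lines, and at least two partial ones.

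Suppose that $U$ contains two arithmetic progressions of three terms. Then it is equivalent to $\{0,1,2,4\}$ or $\{0,1,2,3\}$. The first set has no rotation, and its partial lines have $\xi\in\{1,4\}$, so there are too few extra lines. For the second set the possible partial lines are $y=x\pm1$, $y=2-x$ and $y=4-x$. By (b), the partial lines are the first two or the last two, and both full lines are present. The two choices are exchanged by $y\mapsto3-y$, and they give $S_6$.

In the remaining cases there is no line of type (T) and at most one of type (R). So there is a line of type (G). We may assume that it is $y=\lambda x$, with $U=\{0,1,\lambda,\lambda^2\}$. Since $\lambda^3\ne1$, the only lines of type (G) with centre $0$ are $y=\lambda^{\pm1}x$. We ask when $U$ is centrally symmetric or has a second centre of type (G). The centres $\lambda$ and $1$ require that
\[
\{-\lambda,\ 1-\lambda,\ \lambda^2-\lambda\}\qquad\text{or}\qquad\{-1,\ \lambda-1,\ \lambda^2-1\}
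\]
be a geometric progression in some order. The centre $\lambda^2$ reduces to the centre $1$ by $\lambda\mapsto1/\lambda$. Trying each middle term, and each pairing for a central symmetry, leaves only $\lambda^2-\lambda+1=0$ and $\lambda^2\pm\lambda-1=0$.

If $\lambda^2-\lambda+1=0$, then $U$ is a rhombus. Its centres are $0$ and $\lambda$, and every partial line has $\xi\in\{1,\lambda^2\}$. So the full line $y=\lambda-x$ is present. It meets $y=\lambda x$ at abscissa $\lambda/(1+\lambda)\notin U$, against (a).

If $\lambda^2\pm\lambda-1=0$, we may assume that $U=\{0,1,\varphi,\varphi^2\}$ and that one of $y=\varphi^{\pm1}x$ is present. There are no lines of type (R). The lines of type (G) with centre $1$ or $\varphi$ have slopes $-\varphi^{\pm1}$. Up to exchanging $x$ and $y$, their grid points are $(1,1),(\varphi^2,0),(0,\varphi)$ and $(\varphi,\varphi),(0,\varphi^2),(\varphi^2,1)$. So they are excluded by (a). The extra lines are therefore among
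\begin{equation}\label{eq:golden}
y=x,\qquad x+y=\varphi^2,\qquad y=\varphi^{\pm1}x,\qquad y-\varphi^2=\varphi^{\pm1}(x-\varphi^2).
\end{equation}

For any other $\lambda$, the extra lines must be $y=x$, $y=\lambda^{\pm1}x$ and one line of type (R). By (b), the latter has $\xi\in\{0,\lambda\}$. If $\xi=0$, then $\lambda^{\pm1}=-2$ and we obtain $S_7$. If $\xi=\lambda$, then $\{0,1,\lambda^2\}$ is an arithmetic progression, so $\lambda^2=-1$ or $\lambda^{\pm2}=2$. For $\lambda^2=-1$ the origin has multiplicity six. For $\lambda^2=2$ the line $y=2-x$ meets $y=\lambda x$ at abscissa $2(\lambda-1)\notin U$, against (a). The case $\lambda^{-2}=2$ is equivalent to it.

It remains to identify \eqref{eq:golden}. The icosahedral foliation has $t_6=0$ and $t_5=6$, so it has six extra lines. By (b), some of them are full. The analysis above shows that they are the lines \eqref{eq:golden} for one value of $\varphi$. The other value gives the Galois conjugate, which is again an icosahedral arrangement. By (F2), if the extra lines of $\F$ are among \eqref{eq:golden}, then $Z(\F)=\Ic$.

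\emph{Case 2. There is no full line.} By (b) there are exactly four extra lines $g_1,\dots,g_4$, and $U=\{\xi_1,\dots,\xi_4\}$, $V=\{\eta_1,\dots,\eta_4\}$. We write $\langle j,k\rangle$ for the grid point $(\xi_j,\eta_k)$. The three grid points of $g_i$ do not involve the index $i$.

Suppose that $g_1,g_2,g_3$ are parallel. We may assume that $g_i(x)=x+b_i$ and that $U$ and $V$ have mean zero. Compare the means and variances of $U\setminus\{\xi_i\}$ and $V\setminus\{\eta_i\}$. We find that $3b_i=\xi_i-\eta_i$, and that $\eta_i^2-\xi_i^2$ does not depend on $i\le3$. By (b), the three points $(\xi_i,\eta_i)$ are collinear. As they lie on a conic $y^2-x^2=\text{const}$ and the $b_i$ are distinct, we get $\eta_i=-\xi_i$. Then $V=-U$, and $U\setminus\{\xi_i\}$ is centrally symmetric for $i=1,2,3$. But four points contain at most two arithmetic progressions of three terms.

Suppose that $g_1,g_2,g_3$ meet at an affine point. It must be $\langle4,4\rangle$, and we take it as the origin. For $\{i,j,k\}=\{1,2,3\}$, the line $g_i$ contains either $\langle j,j\rangle$ and $\langle k,k\rangle$, or $\langle j,k\rangle$ and $\langle k,j\rangle$. Two lines of the first kind would have two common points. So we may assume that $g_1$ and $g_2$ are of the second kind. Then $\xi_j\eta_j$ does not depend on $j\le3$, and we rescale so that $\eta_j=1/\xi_j$. A line $g_i$ of the second kind has $g_i(\xi_i)=\xi_i^2/(\xi_1\xi_2\xi_3)$. If $g_3$ is of the second kind, the three points $(\xi_i,g_i(\xi_i))$ lie on a parabola. If it is of the first kind, then $\xi_2=-\xi_1$ and $g_1(\xi_1)=g_2(\xi_2)$. Both contradict (b).

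So no three extra lines are concurrent or parallel. Let $\{i,j,k,l\}=\{1,2,3,4\}$. If $g_i$ and $g_j$ are not parallel, they meet at a grid point $P_{ij}$ whose indices lie in $\{k,l\}$. Assign to the pair $\{i,j\}$ the index of the abscissa of $P_{ij}$. Two pairs with the same assigned index would share a line, which would then contain two points with the same abscissa. Hence at most four pairs are not parallel. We may assume that $g_1\parallel g_2$ and $g_3\parallel g_4$.

The parallelogram $P_{13}P_{14}P_{24}P_{23}$ has four distinct abscissae, and likewise four distinct ordinates. There are two ways to assign the abscissae, and two ways to assign the ordinates. If the two assignments agree, the vertices are the four points $\langle k,k\rangle$. Then the third grid point of $g_1$ is also a vertex, which is absurd. So after relabelling we have
\[
P_{13}=\langle4,2\rangle,\qquad P_{14}=\langle2,3\rangle,\qquad P_{24}=\langle3,1\rangle,\qquad P_{23}=\langle1,4\rangle.
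\]
Centring the parallelogram and rescaling gives $(\xi_i)=(1,-1,a,-a)$ and $(\eta_i)=(1,-1,b,-b)$. The third grid points of $g_1$ and $g_3$ are $\langle3,4\rangle$ and $\langle2,1\rangle$. The two collinearities read
\[
\frac{1+b}{a-1}=\frac{1-b}{2a},\qquad\frac{1-b}{1+a}=\frac2{a-1}.
\]
Thus $a^2+4a-1=0$, and $b$ is determined by $a$. The configuration is therefore unique up to Galois conjugation. The four partial lines in \eqref{eq:golden} form such a configuration. So $\F$ shares thirteen lines with an icosahedral foliation and is equal to it. But that foliation has full lines, a contradiction.
\end{proof}

\begin{proposition}\label{pro:four}
If $t_6=0$ and $t_5\le1$, then $Z(\F)=S_5$.
\end{proposition}
\begin{proof}
For $N=14$ and $N=15$, Proposition \ref{pro:inequality} gives $3t_4+6t_5\ge39$ and $3t_4+6t_5\geq51$. The right-hand side of \eqref{eq:first} is at most $38$ and $46$ respectively. So $N=13$ and $t_4+3t_5\ge9$. On every $L\in\A$ we have $\sum_{p\in L}(m_p-1)=12$.

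Suppose that a line $L$ contains four points of $\Sigma$. They are then its only multiple points, and they have multiplicity four. Hence $t_5=0$ and $t_4\ge9$. Send $L$ to infinity. The affine points of $\Sigma$ are at least five, and they determine at most four directions. Five points in general position have at most two pairs in each direction. So three of the points lie on a line $\ell$, and two further points $a,b$ lie outside it.

Both $a$ and $b$ see the triple in the three directions different from that of $\ell$. Composing the two projections gives a non-trivial rotation of the triple, with centre $ab\cap\ell$. The line $ab$ has one of the three directions, so this centre belongs to the triple, and the rotation has order two. We may thus take the five points to be $(0,0),(\pm1,0),(0,\pm1)$. With the four points at infinity they span the thirteen lines dual to $S_5$.

Now suppose that no four points of $\Sigma$ are collinear, so that $7\le k\le9$. We derive a contradiction. If $k=9$, then $3l\ge35$ and $l=12$. If $k=8$, then $t_5=1$, $3l\ge23$ and $l=8$. Both cases are excluded by Lemma \ref{lem:hesse}(2).

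Hence $k=7$, and there is one point $q$ of multiplicity five. We have $3l\ge13$, so \eqref{eq:count} gives $l=5$. The points of $\Sigma$ span eleven lines, and each of the two remaining lines of $\A$ contains one point of $\Sigma$. Some $a\in\Sigma$ lies in three collinear triples, which cover $\Sigma$. The other two triples are transversal to them. Recall that every triple point is joined to $q$.

\emph{Case 1. The transversal triples have a common point.} One point of $\Sigma$ then lies in only one triple, and it must be $q$. The other six are the vertices of a complete quadrilateral, and $q$ lies on a diagonal. Send this diagonal to infinity. The other lines of $\A$ become
\[
x=\pm1,\qquad y=\pm1,\qquad y=\pm x,\qquad y=sx\pm1\pm s,\qquad x=\alpha,\qquad y=\beta,
\]
where $s\ne0,\pm1$ and $\alpha\ne\pm1$.

The line $x=\alpha$ has no affine point in $\Sigma$. It has at most five affine multiple points, and four of them are joined to $q$. It follows that the five numbers $\pm1,\pm\alpha,\beta$ are distinct, and that four of them are the vertices $s\alpha\pm1\pm s$ of a parallelogram in $\C$. The centre $s\alpha$ is not $0$. So one of the pairs $\pm1$, $\pm\alpha$ is a side, with midpoint $0$.

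The sides with midpoints $s\alpha\pm s$ are excluded, since $\alpha\neq\pm1$. So the side is $\{\pm s\}$, and $s\alpha=\pm1$. As $s\ne\pm1$, we get $\alpha=\pm s$ and $s^2=-1$. The other two vertices are then of the form $\pm2\pm i$. But one of them must be $1$ or $-1$.

\emph{Case 2. The transversal triples are disjoint.} We may take $a$ to be the vertical direction, and the two triples to be $u_i=(x_i,1)$ and $v_i=(x_i,0)$ for $i=1,2,3$. Call the six lines $u_iv_j$ with $i\neq j$ \emph{oblique}. Let $L\in\A$ be a line through $a$ with no other point of $\Sigma$. It meets the oblique lines and the lines $y=0$, $y=1$ in at most five points. So it contains three triple points, each lying on two of these eight lines. The line at infinity can contain three such points only if the $x_i$ are in arithmetic progression or are the vertices of an equilateral triangle. The latter case is excluded by Lemma \ref{lem:hesse}(1), since the cyclic permutations of the triple are then affine and the oblique lines $u_1v_2,u_2v_3,u_3v_1$ are concurrent.

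Suppose that $q=a$. There are then two such lines $L$, and one of them is affine. Its three triple points pair off the six oblique lines. The three points $u_iv_j\cap u_jv_i$ have distinct abscissae $(x_i+x_j)/2$. So after relabelling the pairs are
\[
\{u_1v_3,u_3v_1\},\qquad\{u_1v_2,u_2v_3\},\qquad\{u_2v_1,u_3v_2\}.
\]
Normalize $x_1=-x_3=1$. The first point has abscissa $0$, and the other two have abscissa $(x_2^2+1)/(2x_2)$. Hence $x_2=\pm i$. The $x_i$ form a right isosceles triangle, which determines the index $2$ and the line $L$. So there is no second line, a contradiction.

Therefore we may assume that $q=u_2$. There is one line $L$ as above, and one line $L'\in\A$ through $q$ with no other point of $\Sigma$. The three triple points of $L$ are joined to $q$, so they lie on $y=1$, $u_2v_1$ and $u_2v_3$. Hence $L$ is the line at infinity, and each of $u_2v_1$, $u_2v_3$ is parallel to another oblique line. This forces $(x_1,x_2,x_3)=(-1,0,1)$ up to an affine map, so $q=(0,1)$. The eight lines of $\A$ missing $q$ are $L$ and
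\[
y=0,\qquad x=\pm1,\qquad y=\pm x,\qquad 2y=1\pm x.
\]
The line $L'$ meets them in at most five points, so it contains three of their intersection points. Discard the points of $\Sigma$ and those on the other four lines through $q$. We are left with $(\pm1,-1)$, $(\pm\frac13,\frac13)$ and the points at infinity of slopes $\pm\frac12$. The lines from $q$ to these points have slopes $2,2,-2,-2,\pm\frac12$. No three of the points lie on $L'$, a contradiction.
\end{proof}

Propositions \ref{pro:sixfive}--\ref{pro:four} cover all cases, so Theorem \ref{thm:foliations}(2) is proved.

\begin{proof}[Proof of Theorem \ref{thm:sextics}]
Take $d=6$ in Proposition \ref{pro:reduction}. We need $r\le5$ and $r+8\le3r$. If $r=4$, the conditions say that $Z$ contains twelve points of $Z(\F)$ and at most one other point. This is case (1). If $r=5$, they say that $Z\subset Z(\F)$ and $|Z|\ge13$. By Theorem \ref{thm:foliations}(2), this gives one of the cases (2), (3), (4). The curve is irreducible exactly when $r=5$.

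It remains to show that the lines dual to each $Y_a$ and each $S_i$ are invariant under a foliation of degree five. For $Y_a$ take $f(x)\partial_x+f(y)\partial_y$, with $f(x)=x(x^2-1)(x^2-a^2)$. The arrangements dual to $S_1,\dots,S_4$ are supersolvable, with a modular point of multiplicity six. They are therefore free with exponents $(1,5,7)$, see \cite{OT}. For the last three sets, substitution shows that the following derivations leave the lines invariant:
\begin{align*}
S_5:&\quad\sum_{i=1}^3\big(6x_i^5-5(x_1^2+x_2^2+x_3^2)x_i^3\big)\partial_{x_i},\\
S_6:&\quad f(x)(5y-3x-3)\partial_x+f(y)(5x-3y-3)\partial_y,\\
S_7:&\quad f(x)(2x+5y-4)\partial_x+f(y)(5x+2y-4)\partial_y.
\end{align*}
Here $f(x)=\prod_{u\in U}(x-u)$, with $U$ as in Example \ref{ex:thirteen}.

So each $S_i$ has a derivation of degree five which is not a multiple of the Euler derivation. Write it as $g\theta$, with $\theta$ a foliation and $\deg g=j$. At least $13-j$ of the lines are invariant under $\theta$, and at most six are concurrent. If $j>0$, then (F3) forces $j=1$, and $S_i$ contains $G_3$ or $\He$. This is impossible, because $S_i$ is real and these two sets are not. Hence $j=0$.
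\end{proof}

The sets $S_1,\dots,S_7$ are pairwise inequivalent. The triples $(t_4,t_5,t_6)$ of their dual arrangements are
\[
(3,0,1),\quad(5,0,1),\quad(6,0,1),\quad(5,0,1),\quad(9,0,0),\quad(3,2,0),\quad(3,3,0),
\]
and $X_2$ has parallel $3$-rich lines while $X_4$ does not. The sets $Y_a$ fall into infinitely many classes, as one sees from the cross-ratios of their six collinear points.

The classification for $d\ge7$ remains open. We end by noting that the moduli found in degree six persist in higher degree.

\begin{example}
Let $n\ge2$ and $f(x)=x(x^n-1)(x^n-a)$, with $a$ general. The foliation $f(x)\partial_x+f(y)\partial_y$ has degree $2n+1$ and $5n+3$ invariant lines. By Proposition \ref{pro:reduction}, the dual points admit an irreducible unexpected curve of degree $d=2n+2$. So in every even degree $d\ge6$ there is a one-parameter family of such sets with $5d/2-2$ points. By \cite{FGST} and Theorems \ref{thm:quintics} and \ref{thm:sextics}, no larger set has moduli when $d\le6$. We do not know whether this holds for every $d$.
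\end{example}

\end{document}
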